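\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Exact Interpolation with Prescribed Critical Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-compact Riemann surface carries a meromorphic function with no asymptotic values, with given values on a given discrete set, and with any given countable set of at least three critical values. In particular, every self-map of a discrete planar set with at least three points is exactly the postsingular dynamics of a meromorphic function, which answers a question of Bishop and Lazebnik. The same method proves the conjecture of Bishop and Rempe that every finite bordered Riemann surface covers the disc with branching over only two points.
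\end{abstract}

\maketitle

\section{Introduction}

The iteration of a meromorphic function $f:\C\to\Chat$ is governed by its \emph{singular values}. These form the closure of the set of critical and asymptotic values of $f$, where $w$ is an \emph{asymptotic value} if $f\to w$ along a curve that eventually leaves every compact subset of the domain. For entire $f$, only finite singular values are counted. The \emph{postsingular set} $\mathcal P(f)$ is the closure of the union of the forward orbits of the singular values. One would like to know which sets, carrying which dynamics, arise in this way. Bishop and Lazebnik \cite{BL} left the following question open.

\begin{question}\label{quest}
Let $S\subset\C$ be discrete and let $h:S\to S$ be a map. Is there a meromorphic function $f$ with $\mathcal P(f)=S$ and $f|_S=h$?
\end{question}

\begin{notation}
A subset of a Riemann surface is \emph{discrete} if it has no accumulation point in that surface. Finite sets count as countable. For holomorphic $f:X\to Y$, we write $\CV(f)\subset Y$ for the set of critical values. We call $f$ a \emph{branched covering} if each $w\in Y$ lies in a topological disc $D$ such that every component of $f^{-1}(D)$ is a disc mapped properly onto $D$, with branching at most over $w$.
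\end{notation}

\noindent We answer Question \ref{quest} by proving an interpolation theorem.

\begin{thmx}\label{thmA}
Let $X$ be a non-compact Riemann surface, let $S\subset X$ be discrete, and let $Y=\C$ or $Y=\Chat$. Let $V\subset Y$ be countable, with $|V|\geq2$ if $Y=\C$ and $|V|\geq3$ if $Y=\Chat$. Then for every map $h:S\to Y$ there is a holomorphic map $f:X\to Y$ of infinite degree, with no asymptotic values in $Y$, such that
\[ f|_S=h \quad\text{and}\quad \CV(f)=V. \]
If $V$ is discrete in $Y$, then $f$ is a branched covering.
\end{thmx}

\noindent The case $X=\C$, $V=S$ reads as follows.

\begin{cor}\label{cor}
Let $S\subset\C$ be discrete and $h:S\to S$. If $|S|\geq3$, there is a transcendental meromorphic function $f$ with $\mathcal P(f)=S$ and $f|_S=h$. If $|S|\geq2$, there is a transcendental entire function with the same properties.
\end{cor}

The bound $|S|\geq3$ is needed. A meromorphic function with two singular values in $\Chat$ takes each of them at most once, so it cannot realize a constant $h$.

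The method also applies to maps into the unit disc $\D$, where it proves a conjecture of Bishop and Rempe \cite[Section 1]{BR}.

\begin{thmx}\label{thmB}
Let $U$ be the interior of a compact Riemann surface with non-empty boundary. Then there is a branched covering $f:U\to\D$ with only two critical values.
\end{thmx}

We now describe earlier work. DeMarco, Koch and McMullen \cite{DKM} realized every self-map of a finite set of at least three points by a rational map, after a small perturbation of the set. Bishop and Lazebnik \cite{BL} did the same for discrete sets with $|S|\geq4$ and meromorphic functions, using quasiconformal folding. Bishop, Lazebnik and Urba\'nski \cite{BLU} treated discrete subsets of any planar domain, again up to a perturbation. Theorem \ref{thmA} removes the perturbation for every domain other than $\Chat$. The exact problem for rational maps and algebraic $S$ is \cite[Question 1.2]{DKM}, and we do not settle it.

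Entire functions with prescribed singular values, without interpolation conditions, are discussed in \cite{BT}. For $S=\emptyset$, $Y=\Chat$ and $|V|=3$, Theorem \ref{thmA} is the theorem of \cite{BR} that every non-compact Riemann surface has a Belyi function. The case $S=\emptyset$, $Y=\C$, $|V|=2$ is announced there. As explained in \cite{BR}, quasiconformal folding gives Theorem \ref{thmB} for a dense set of surfaces $U$ in each moduli space.

What is new in both theorems is the passage from approximate to exact statements. A branched covering with given critical values is determined by its monodromy. So there are no continuous parameters with which to solve the equations $f(s)=h(s)$, or to match the moduli of $U$, and these conditions must be met by infinitely many discrete choices.

Our starting point is an idea of Fisher, Hill, Lazebnik and Thompson \cite{FHLT}. They first take a Runge approximant, and afterwards dispose of its critical values by post-composing with a high iterate of a critically fixed polynomial. This rests on the formula
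\begin{equation}\label{chain} \CV(G\circ H)=\CV(G)\cup G(\CV(H)) \qquad (H\text{ surjective}), \end{equation}
which is also the basis of Belyi's theorem \cite{Be}. We take $f=F\circ G\circ H$. Here $H:X\to\C$ comes from Runge's theorem, and $F$ is an explicit map with two or three critical values. In place of the high iterate we use an infinite composition $G$ of rescaled and perturbed copies of the polynomials of \cite{FHLT}. Each factor has its critical values in a very fine grid created by the earlier factors, and it corrects the interpolation error which they left. Correcting errors by ever finer choices near the boundary is also a feature of \cite{BR}, but we need no quasiconformal maps. This is carried out in Section \ref{secA}. In Section \ref{secB}, $H$ is an Ahlfors map and the factors of $G$ have degree two; they act as discrete steps of Loewner's equation.

\section{Proof of Theorem \ref{thmA}.}\label{secA}

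\begin{notation}
A non-constant holomorphic map $G:X\to Z$ is \emph{weakly proper} if every component of $G^{-1}(K)$ is compact whenever $K\subset Z$ is compact. Compositions of such maps are weakly proper. They are also surjective, since each preimage component of a relatively compact domain is mapped properly onto it. A map $G:X\to\C$ is weakly proper if $\min_{\partial K_k}|G|\to\infty$ for some exhaustion of $X$ by compact sets $K_k$.

A set $\Lambda\subset\C$ is a \emph{$k$-net} if it meets every open disc $D(z,k)$, and a \emph{net} if it is a $k$-net for some $k$.
\end{notation}

\begin{lem}\label{compose}
If $G:X\to Z$ is weakly proper and $F:Z\to Y$ is a branched covering, then $f=F\circ G$ has no asymptotic values in $Y$. If moreover $\CV(f)$ is discrete, then $f$ is a branched covering.
\end{lem}

\begin{proof}
Let $D$ be a small disc about $w\in Y$. The components of $F^{-1}(\overline D)$ are compact, hence so are those of $f^{-1}(\overline D)$. Thus $w$ is not an asymptotic value, and each component of $f^{-1}(D)$ is mapped properly onto $D$. If $D\setminus\{w\}$ contains no critical value, each such component is a disc.
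\end{proof}

\begin{lem}\label{outer}
For $Y$ and $V$ as in Theorem \ref{thmA}, there is a branched covering $F:\C\to Y$ with $\CV(F)\subset V$, all of whose fibers are nets.
\end{lem}

\begin{proof}
If $Y=\Chat$, take $\wp^2$, where $\wp$ is the Weierstrass function of the square lattice. It is doubly periodic and has three critical values.

If $Y=\C$, take $\cos(\pi\cos z)$, a branched covering with critical values $\pm1$. Each fiber contains $\{z:\cos z\in a+2\mathbb Z\}$ for some $a\in\C$. This set is invariant under $z\mapsto -z$ and $z\mapsto z+2\pi$, and it contains points $z_m$ with $\im z_m=\log(4m)+o(1)$ as $m\to\infty$. Hence it is a net.

In both cases an automorphism of $Y$ moves the critical values into $V$.
\end{proof}

\begin{rem}\label{classical}
To construct $H$ we use three classical facts about a non-compact Riemann surface $X$ (see \cite[\S\S23--28]{Fo}).
\begin{enumerate}
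\item $X$ is exhausted by closures $K_k\subset\inte K_{k+1}$ of smoothly bounded, relatively compact domains such that $X\setminus K_k$ has no relatively compact component. Holomorphic functions on $\inte K_k$ are locally uniform limits of holomorphic functions on $X$ (Runge's theorem).
\item For each $s\in X$, some holomorphic function on $X$ has a simple zero at $s$ and no other zero.
\item Every homomorphism $H_1(X,\mathbb Z)\to\C$ is given by the periods of a holomorphic $1$-form.
\end{enumerate}
We fix such an exhaustion and put $K_0=\emptyset$. The next lemma is a version of Hilbert's lemniscate theorem, with the usual proof.
\end{rem}

\begin{lem}\label{hilbert}
Let $k\geq1$ and let $W$ be open with $K_k\subset W\subset\inte K_{k+1}$. There is a holomorphic $\varphi:X\to\C$ with $|\varphi|<1$ on $K_k$ and $|\varphi|>1$ on $K_{k+1}\setminus W$.
\end{lem}

\begin{proof}
Let $\Omega=\inte K_{k+2}$, with Green function $\mathfrak g$. Let $K'\subset W$ be $K_k$ together with a thin closed collar. Let $\omega$ equal $1$ on $K'$ and $0$ on $\partial\Omega$, and be harmonic in between. Then $\omega$ is the Green potential of a finite positive measure on $\partial K'$. Every component of $\Omega\setminus K'$ reaches $\partial\Omega$, so $\omega\leq1-4\delta$ on $K_{k+1}\setminus W$ for some $\delta>0$.

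Discretizing the measure, we find for each large $n$ finitely many points $a_j\in\partial K'$ with $|\frac1n\sum_j\mathfrak g(\cdot,a_j)-\omega|<\delta$ on $K_k\cup(K_{k+1}\setminus W)$. Then
\[ u:=n(1-2\delta)-\textstyle\sum_j\mathfrak g(\cdot,a_j) \]
is at most $-n\delta$ on $K_k$ and at least $n\delta$ on $K_{k+1}\setminus W$.

Fix holomorphic $1$-forms $\alpha_1,\dots,\alpha_b$ on $\Omega$ dual to a basis of $H_1(\Omega,\mathbb Z)$, and write $\re(i\alpha_l)=du_l$. The form $2\partial u$ has imaginary periods, and simple poles with positive integer residues. Hence for suitable $t_l\in[0,2\pi)$, all periods of $2\partial u+i\sum t_l\alpha_l$ lie in $2\pi i\mathbb Z$. Exponentiating a primitive gives a holomorphic $\varphi$ on $\Omega$ with $\log|\varphi|=u+\sum t_lu_l$. The last sum is bounded on $K_{k+1}$ independently of $n$, so $\varphi$ satisfies the inequalities for large $n$. Runge's theorem finishes the proof.
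\end{proof}

\begin{prop}\label{inner}
There is a weakly proper $H:X\to\C$, injective on $S$, such that $H(S)$ and $\CV(H)$ are disjoint discrete subsets of $\C$.
\end{prop}

\begin{proof}
It suffices to find $H$ satisfying the following for every $k\geq1$:
\begin{enumerate}
\item[$(1_k)$] $|H|>k$ on $\partial K_k$;
\item[$(2_k)$] $|H|>k-1$ at each point of $K_k\setminus\inte K_{k-1}$ which is critical or lies in $S$;
\item[$(3_k)$] for each $s\in S\cap K_k$, the value $H(s)$ is taken at no critical point in $K_k$ and at no other point of $S\cap K_k$.
\end{enumerate}
These conditions persist under perturbations which are small on a neighborhood of $K_k$.

Condition $(3_k)$ can be obtained by an arbitrarily small perturbation, one point $s$ at a time. Indeed, write $H=H(s)+ua$ with $u$ as in Remark \ref{classical}(2). Replace $H$ by $H(s)+u(a-t)$, where $t$ is small and lies outside the countable set $\CV(a)\cup a(S)$. In particular, a perturbation $H_1$ of the constant $2$ satisfies the conditions for $k=1$.

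Suppose $H_k$ satisfies the conditions up to $k$. Choose $W$ so that $|H_k|>k$ on $W\setminus\inte K_k$, and take $\varphi$ from Lemma \ref{hilbert}. After multiplying $\varphi$ by a constant close to $1$, the set $K_{k+1}\cap\{|\varphi|=1\}$ contains no point of $S$ and no critical point of $\varphi$. Consider $H_k+\varphi^N$ as $N\to\infty$. It tends to $H_k$ uniformly near $K_k$, and it satisfies $(1_{k+1})$ for large $N$. At a point of $S$ in $K_{k+1}\setminus\inte K_k$, it tends to $\infty$ or to a value of modulus greater than $k$.

So if $(2_{k+1})$ fails for infinitely many $N$, then along a subsequence there are critical points $c_N\to c\in K_{k+1}\setminus\inte K_k$ with $|H_k(c_N)+\varphi(c_N)^N|\leq k$. Then $|\varphi(c)|\leq1$, so $c\in W$ and $|H_k(c)|>k$. Hence $\varphi(c_N)^N$ stays away from $0$, which forces $|\varphi(c)|=1$ and $d\varphi(c)\neq0$. But $dH_k+N\varphi^{N-1}d\varphi$ vanishes at $c_N$, so $\varphi(c_N)^{N-1}=O(1/N)$, a contradiction.

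We take $N$ large and perturb to obtain $(3_{k+1})$; this defines $H_{k+1}$. If the differences $H_{k+1}-H_k$ are small enough near $K_k$, then $H=\lim H_k$ exists and satisfies all the conditions.
\end{proof}

\begin{notation}
We turn to the middle factor $G$. Let
\[ P_N(z):=z-\frac{z^{N+1}}{N+1}. \]
Up to linear changes of variable in domain and range, this is the polynomial used in \cite{FHLT}. Its critical points are the $N$th roots of unity $\omega$. Let $\mathcal Q_N$ be the space of polynomials of degree less than $N$. We identify it with $\C^N$ by $q\mapsto(q(\omega))_\omega$ and put $\|q\|=\max_\omega|q(\omega)|$. By Fourier inversion the coefficients of $q$ are bounded by $\|q\|$, so
\begin{equation}\label{qbound}
|q(z)|\leq N\|q\|\max(1,|z|)^N,\qquad |q'(z)|\leq\tfrac12N^2\|q\|\max(1,|z|)^N.
\end{equation}
\end{notation}

\begin{lem}\label{round}
Let $N\geq16$, $p\in\mathcal Q_N$ and $\eta>0$ satisfy $\|p\|+2\eta\leq N^{-4}$. Suppose that $\Gamma\subset\C$ meets $D(z,\eta)$ whenever $|z|\geq1-1/N$. Then there is $q\in\mathcal Q_N$ with $\|q-p\|\leq2\eta$ and $\CV(P_N+q)\subset\Gamma$.
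\end{lem}

\begin{proof}
Let $\|q\|\leq N^{-4}$. On the circle $|z-\omega|=4N^{-3}$ we have $|P_N'|\geq2N^{-2}>|q'|$. By Rouch\'e's theorem, $P_N+q$ has one simple critical point $c_\omega(q)$ inside each of these circles, and it has no others. Let $v(q)\in\C^N$ be the vector of the corresponding critical values. The derivative of $v$ in a direction $\dot q$ is $(\dot q(c_\omega(q)))_\omega$, and by \eqref{qbound}
\[ |\dot q(c_\omega(q))-\dot q(\omega)|\leq 2N^2\|\dot q\|\cdot4N^{-3}\leq\tfrac12\|\dot q\|. \]
So $q\mapsto q-v(q)$ is $\frac12$-Lipschitz on the ball $\|q\|\leq N^{-4}$. In particular, each coordinate of $v(p)$ has modulus at least $\frac N{N+1}-\frac32N^{-4}\geq1-\frac1N$. Choose $\gamma\in\Gamma^N$ with $\|\gamma-v(p)\|\leq\eta$. The contraction $q\mapsto q-v(q)+\gamma$ preserves the ball $\|q-p\|\leq2\eta$, and its fixed point satisfies $v(q)=\gamma$.
\end{proof}

\begin{rem}\label{lift}
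If $g$ is holomorphic and $|g'|\geq A>0$ on $D(z,\eta)$, then $g(D(z,\eta))\supset D(g(z),A\eta)$. Indeed, a segment from $g(z)$ of length less than $A\eta$ lifts to a path from $z$ of length less than $\eta$.
\end{rem}

\begin{prop}\label{middle}
Let $E\subset\C$ be discrete, and let $\Lambda_x$ $(x\in E)$ and $\Gamma_m$ $(m\geq1)$ be nets. There is a weakly proper entire function $G$ such that $G(x)\in\Lambda_x$ for all $x\in E$, and such that $\CV(G)$ lies in $\bigcup_m\Gamma_m$ and meets every $\Gamma_m$.
\end{prop}

\begin{proof}
\emph{The radii.} Choose circles $|z|=R_m$ missing $E$, with $R_1\geq3$ and $R_{m+1}\geq R_m+2$. Given integers $k_1<k_2<\cdots$, put for $k_m\leq k<k_{m+1}$
\[ r_k=R_m(1-10/k),\quad r_k^\pm=r_ke^{\pm1/k^2},\quad E_k=E\cap D(0,r_k),\quad\Gamma^{k}=\Gamma_m. \]
Put also $r^+_{k_1-1}=0$. If each $k_m$ is large enough, then $E_k=E\cap D(0,R_m)$ throughout the $m$th block, and for all $k\geq k_1$:
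\begin{enumerate}[label=(\roman*)]
\item $1\leq r_k\leq k$ and $r_k^-\geq r_{k-1}^++4k^{-2}$;
\item $E$ misses the annulus $r_k^--k^{-2}\leq|z|\leq r_k^++k^{-2}$;
\item every function $E_k\to\overline\D$ extends to a polynomial of degree less than $k$ which is bounded by $k$ on $D(0,r_k)$;
\item $\Gamma^k$ and the sets $\Lambda_x$, $x\in E_k$, are $k$-nets.
\end{enumerate}
Put $\eta_k=k2^{-k}$ and $\varepsilon_k=(2/3)^k$. The numerical inequalities below hold once $k$ exceeds an absolute constant, and we take $k_1$ beyond that constant.

\emph{The induction.} We construct polynomials $G_k$ such that
\begin{enumerate}[label=(\alph*)]
\item $|G_k(z)|\geq|z|$ and $|G_k'(z)|\geq2^k$ for $|z|\geq r_{k-1}^+$;
\item for each $x\in E_k$ there is $x_k\in D(x,\varepsilon_k)$ such that $G_k(x_k)$ lies in $\Lambda_x$ and does not depend on $k$.
\end{enumerate}
By (iv) we may start with $G_{k_1}(z)=2^{k_1}z$. By (a) and Remark \ref{lift}, for every $k$-net $\Lambda$,
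\begin{equation}\label{fine}
G_k^{-1}(\Lambda)\text{ meets }D(z,\eta_k)\text{ whenever }|z|\geq r_{k-1}^++\eta_k.
\end{equation}

Given $G_k$, let $N=k^3$ and $r=r_k$. By (iii) there is $p\in\mathcal Q_N$ with $\|p\|\leq k\varepsilon_k$ and $rp(x/r)=x_k-x$ for $x\in E_k$. Since $r(1-1/N)\geq r_k^-$, (i) and \eqref{fine} let us apply Lemma \ref{round} with $\eta=\eta_k$ and $\Gamma=r^{-1}G_k^{-1}(\Gamma^k)$. With the resulting $q$, set
\[ g_k(z):=r\,(P_N+q)(z/r),\qquad G_{k+1}:=G_k\circ g_k. \]
By \eqref{chain}, $\CV(G_{k+1})$ is the union of $\CV(G_k)$ and a non-empty subset of $\Gamma^k$.

We have $\|q\|\leq2k\varepsilon_k$. Also $|z/r|^N\leq e^{-k}$ for $|z|\leq r_k^-$, and $|z/r|^N\geq e^k$ for $|z|\geq r_k^+$. So \eqref{qbound} gives
\begin{align}
|g_k(z)-z|\leq(3/4)^k,\quad |g_k'(z)-1|&\leq(3/4)^k &&\text{for }|z|\leq r_k^-,\label{inside}\\
|g_k(z)|\geq|z|,\quad|g_k'(z)|&\geq2 &&\text{for }|z|\geq r_k^+.\label{outside}
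\end{align}
Property (a) for $k+1$ follows from \eqref{outside}. For $x\in E_k$ we have, by (ii) and \eqref{qbound},
\[ |g_k(x)-x_k|\leq ke^{-k}+r|(q-p)(x/r)|\leq ke^{-k}+2k^4\eta_k<\varepsilon_{k+1}/2. \]
By (ii), \eqref{inside} and Remark \ref{lift}, there is $x_{k+1}\in D(x,\varepsilon_{k+1})$ with $g_k(x_{k+1})=x_k$. For $x\in E_{k+1}\setminus E_k$ we have $|x|>r_k^++k^{-2}$, so \eqref{fine} for $k+1$ provides $x_{k+1}$. This proves (b) for $k+1$.

\emph{The limit.} Write $G_m=G_k\circ\Theta_{k,m}$, where $\Theta_{k,m}=g_k\circ\dots\circ g_{m-1}$. On the disc $|z|<r_k^--k^{-2}$, repeated use of \eqref{inside} gives
\[ |\Theta_{k,m}(z)-z|\leq4(3/4)^k<k^{-2},\qquad|\Theta_{k,m}'(z)|\geq\tfrac12. \]
Along a subsequence of $m$, the maps $\Theta_{k,m}$ converge on this disc for every $k$, to limits $\Theta_k$ obeying the same bounds. Thus $G_m$ converges to an entire function $G$, equal to $G_k\circ\Theta_k$ on this disc. By (b), $G(x)=\lim G_m(x_m)\in\Lambda_x$.

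On the circle $|z|=r_k^--2k^{-2}$ we have $|\Theta_k|\geq r_{k-1}^+$ by (i), and so $|G|\geq r_{k-1}^+$ by (a). Hence $G$ is weakly proper. By Rouch\'e's theorem the image of $\Theta_k$ contains $D(0,r_{k-1}^+)$, and with it all critical points of $G_k$. Since $\Theta_k$ has no critical points, $\CV(G)=\bigcup_k\CV(G_k)$.
\end{proof}

\noindent It remains to compose the three maps.

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $V=\{v_1,v_2,\dots\}$, allowing repetitions. Take $F$ from Lemma \ref{outer} and $H$ from Proposition \ref{inner}. Apply Proposition \ref{middle} to $E=H(S)\cup\CV(H)$ with
\[ \Lambda_{H(s)}=F^{-1}(h(s)),\qquad\Lambda_x=F^{-1}(v_1)\ \text{ for }x\in\CV(H),\qquad\Gamma_m=F^{-1}(v_m). \]
Then $f=F\circ G\circ H$ agrees with $h$ on $S$. Since $G\circ H$ is surjective, $f$ has infinite degree, and by \eqref{chain}
\[ \CV(f)=\CV(F)\cup F(\CV(G))\cup F(G(\CV(H)))=V. \]
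The remaining assertions follow from Lemma \ref{compose}.
\end{proof}

\section{Proof of Theorem \ref{thmB}.}\label{secB}

\begin{notation}
We work in the upper half-plane $\HH$, and critical values of its self-maps are taken in $\HH$. For $\lambda>1$ let $\Lambda_\lambda=\{i\lambda^m:m\in\mathbb Z\}$. For $v=u+2is$ with $u\in\mathbb R$ and $s>0$, let
\[ g_v(z):=z+\frac{s^2}{u-z}. \]
This is a proper self-map of $\HH$ of degree two with $\CV(g_v)=\{v\}$, and
\begin{equation}\label{near}
\im g_v(z)\geq\im z,\qquad|g_v(z)-z|\leq s^2/\im z\qquad(z\in\HH).
\end{equation}
Let $\mathcal C$ be the set of finite compositions of such maps. Each $B\in\mathcal C$ is a real rational map fixing $\infty$. All preimages of a real number are real, and $B'>0$ at them.

A \emph{gate} of $B$ is a branch $\psi$ of $B^{-1}$ on a disc $D(0,r)$ satisfying $|\psi'/\psi'(0)-1|\leq1/10$. It has \emph{radius} $r$, \emph{base} $\psi(0)$ and \emph{size} $r\psi'(0)$. The size can be decreased at will by restriction. By Koebe's distortion theorem, there is an absolute constant $\kappa\in(0,1)$ such that any branch of $B^{-1}$ on $D(0,r)$ restricts to a gate on $D(0,\kappa r)$. We put $c=\kappa/16$.
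\end{notation}

\begin{lem}\label{gate}
Let $\psi$ be a gate of $B\in\mathcal C$ of radius $r$, let $0<y\leq r/2$, and let $v=\psi(iy)=u+2is$. Then $\CV(B\circ g_v)=\CV(B)\cup\{iy\}$, and the following hold.
\begin{enumerate}
\item $B\circ g_v$ has a gate based within $2s$ of $\psi(0)$, of radius at most $r/2$ and of size between $cs$ and $s$.
\item Let $\widetilde\psi$ be a gate of $B$ with image in $\{|w-u|>2s\}$. Then $B\circ g_v$ has a gate based within $s$ of $\widetilde\psi(0)$, of no larger radius, whose size is between $c$ and $1$ times that of $\widetilde\psi$.
\item Every $w$ with $|w-u|>2s$ has a $g_v$-preimage within $s$ of $w$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is \eqref{chain}. The branches of $g_v^{-1}$ are
\[ \sigma(w)=u+\tfrac12\Big(w-u+\sqrt{(w-u)^2+4s^2}\Big). \]

Let $a=\psi'(0)$. From $|\psi(z)-\psi(0)-az|\leq a|z|/10$ we get $0.9\,ay\leq2s\leq1.1\,ay$, then $|u-\psi(0)|\leq s/4$, and then $\psi(D(0,y/4))\subset D(u,s)$. On $D(u,s)$ take the branch with $\sigma(u)=u+s$. At real points it satisfies $1/4\leq\sigma'\leq1$ and $|\sigma(w)-w|\leq2s$. So $\sigma\circ\psi$ on $D(0,\kappa y/4)$ is a gate as in (1).

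On $\{|w-u|>2s\}$ take the branch with $\sigma(w)\sim w$ at $\infty$. It satisfies $|\sigma(w)-u|\geq|w-u|/2>s$, so $|\sigma(w)-w|=s^2/|\sigma(w)-u|\leq s$. At real points $1/2\leq\sigma'\leq1$. This gives (3), and restricting $\sigma\circ\widetilde\psi$ gives (2).
\end{proof}

\begin{notation}
The map $b_s(z):=g_{2is}(z)=z-s^2/z$ sends $i\mathbb R_+$ into itself, and $b_{|p|}(p)=2i\im p$ for $p\in\HH$. For $\mathbf s\in\mathbb R_+^n$ let $B^{\mathbf s}=b_{s_n}\circ\dots\circ b_{s_1}$. For $w\in\HH^n$ define $\mathbf s(w)$ by
\[ s_1=|w_1|,\qquad s_j=|b_{s_{j-1}}\circ\dots\circ b_{s_1}(w_j)|. \]
Then $\mathbf s(w)$ is continuous in $w$, and $B^{\mathbf s(w)}$ maps every $w_j$ into $i\mathbb R_+$.

From now on, fix $n\geq1$ and $x=(x_1,\dots,x_n)\in\HH^n$ with distinct entries. Choose $2n$ of the $2^n$ distinct real zeros of $B^{\mathbf s(x)}$, say $\zeta_1,\dots,\zeta_{2n}$, and put
\[ e_l:=\Big(\frac1{\zeta_l-x_1},\dots,\frac1{\zeta_l-x_n}\Big)\in\C^n. \]
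These vectors form a basis of $\C^n$ over $\mathbb R$. Indeed, a real functional annihilating them gives a rational function $\sum_j\big(\frac{a_j}{\zeta-x_j}+\frac{\overline{a_j}}{\zeta-\overline{x_j}}\big)$ with $2n$ finite zeros. Its numerator has degree less than $2n$, so all $a_j$ vanish. We let $\|\cdot\|_e$ be the maximum norm in this basis, and we set
\[ M=10c^{-2n},\qquad\tau=\big(c^{2n}/(2M)\big)^2<1/4,\qquad L=12n+2M. \]
Fix $\delta>0$ so that the discs $D(\zeta_l,2\delta)$ and $D(x_j,2\delta)$ are pairwise disjoint, the latter lie in $\HH$, and
\begin{equation}\label{delta}
\Big\|\Big(\frac1{u-z_j}\Big)_j-e_l\Big\|_e\leq\frac{\tau}{16n}\quad\text{if }|u-\zeta_l|\leq\delta\text{ and all }|z_j-x_j|\leq\delta.
\end{equation}

Given $\lambda>1$ and $T>0$, a \emph{$T$-configuration} consists of a map $B\in\mathcal C$, gates $\psi_1,\dots,\psi_{2n}$ of $B$ of size $M\sqrt T$, and a point $w\in\HH^n$, such that
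\begin{enumerate}[label=(\alph*)]
\item $\CV(B)$ and all the points $B(w_j)$ lie in $\Lambda_\lambda$;
\item $w=x+\sum_lt_le_l$ with all $t_l\in[T,2T]$;
\item all $|\psi_l(0)-\zeta_l|$ and all $|w_j-x_j|$ are at most $\delta-L\sqrt T$.
\end{enumerate}
\end{notation}

\begin{lem}\label{start}
There is $T_0>0$ such that a $T_0$-configuration exists for every $\lambda$ sufficiently close to $1$.
\end{lem}

\begin{proof}
For $\mathbf s$ in an open neighborhood $\mathcal N$ of $\mathbf s(x)$, the map $B^{\mathbf s}$ has gates based within $\delta/2$ of the points $\zeta_l$, with sizes bounded below. Choose $T_0$ so small that $M\sqrt{T_0}$ is below this bound, $L\sqrt{T_0}<\delta/2$, and the point $w^*=x+\frac32T_0\sum e_l$ satisfies $|w_j^*-x_j|<\delta/2$ and $\mathbf s^*:=\mathbf s(w^*)\in\mathcal N$. It remains to achieve (a) by changes of $\mathbf s^*$ and $w^*$ which tend to $0$ as $\lambda\to1$.

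The critical values of $B^{\mathbf s}$ are the points $b_{s_n}\circ\dots\circ b_{s_{j+1}}(2is_j)\in i\mathbb R_+$. The $j$th one depends only on $s_j,\dots,s_n$, and it is a non-constant rational function of $s_j$. Any fixed interval of $i\mathbb R_+$ meets $\Lambda_\lambda$ when $\lambda$ is close to $1$. So by the intermediate value theorem we can choose $s_n,s_{n-1},\dots,s_1$ in turn so that $\CV(B^{\mathbf s})\subset\Lambda_\lambda$, with $\mathbf s\to\mathbf s^*$ as $\lambda\to1$. Since $B^{\mathbf s^*}(w_j^*)\in i\mathbb R_+$, Hurwitz's theorem then gives points $w_j\to w_j^*$ with $B^{\mathbf s}(w_j)\in\Lambda_\lambda$.
\end{proof}

\begin{lem}\label{improve}
Let $\lambda\leq1+\tau/32$, and let $(B,(\psi_l),w)$ be a $T$-configuration whose gates have radius at most $\rho$. Then there is a $\tau T$-configuration $(B\circ\beta,(\widehat\psi_l),\widehat w)$ whose gates have radius at most $\rho/2$, with $\beta(\widehat w_j)=w_j$ for all $j$. Here $\beta$ is a composition of $2n$ maps $g_{u+2is}$ with $s^2\leq2T$, and $B(\CV(\beta))\subset D(0,\rho)$.
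\end{lem}

\begin{proof}
We make $2n$ steps. In step $l$ we apply Lemma \ref{gate} to the current $l$th gate, with $iy\in\Lambda_\lambda$ chosen so that
\begin{equation}\label{choice}
t^*-\tau T/4\leq s^2\leq t^*,\qquad\text{where }t^*:=t_l-\tfrac32\tau T.
\end{equation}
We replace the current map by its composition with $g_v$. We update the $l$th gate by part (1) of that lemma, the other gates by part (2), and the points $w_j$ by part (3). This preserves (a).

We check inductively that each step is possible. By \eqref{choice}, $\sqrt T/2\leq s\leq\sqrt{2T}$. So the bases and the points $w_j$ move by at most $6n\sqrt T$ in total, and all sizes stay at most $M\sqrt T$. By (c), the image of each gate stays in its disc $D(\zeta_l,\delta)$, and each $w_j$ stays in $D(x_j,\delta)$. In particular $|u-\zeta_l|<\delta$ in step $l$, while the images of the other gates and the points $w_j$ are at distance at least $2\delta>2s$ from $u$. Thus parts (2) and (3) apply.

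When the $l$th gate $\psi$ is used, its size $ar$ is at least $c^{2n}M\sqrt T=10\sqrt T$; here $a=\psi'(0)$ and $r$ is its radius. The function $s(y)=\frac12\im\psi(iy)$ has derivative in $[0.45a,0.55a]$, so $s(y^*)^2=t^*$ for some $y^*<r/2$. Take $y\in(y^*/\lambda,y^*]$ with $iy\in\Lambda_\lambda$. Then $0\leq s(y^*)-s(y)\leq2(\lambda-1)s(y^*)$, so
\[ 0\leq t^*-s(y)^2\leq4(\lambda-1)t^*\leq\tau T/4. \]
This is \eqref{choice}.

After the last step, every gate has radius at most $\rho/2$ and size at least $c^{2n}\sqrt T/2=M\sqrt{\tau T}$, and we restrict it to this size. Property (c) holds for $\tau T$ because $L-6n\geq L\sqrt\tau$.

Finally, step $l$ replaces $w_j$ by a point $w_j'$ satisfying $w_j'=w_j-s^2/(u-w_j')$. By \eqref{delta} it subtracts $s^2e_l$ from $w$, up to an error of norm at most $\tau T/(8n)$. The errors add up to at most $\tau T/4$. With \eqref{choice}, this puts every coordinate of $\widehat w-x$ in the basis $(e_l)$ within $\tau T/2$ of $\frac32\tau T$, which is (b).
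\end{proof}

\begin{prop}\label{disc}
For every $\lambda$ sufficiently close to $1$, there is a weakly proper $G:\HH\to\HH$ such that $\CV(G)$ and $G(x_1),\dots,G(x_n)$ all lie in $\Lambda_\lambda$.
\end{prop}

\begin{proof}
Lemmas \ref{start} and \ref{improve} give $\tau^kT_0$-configurations for all $k\geq0$, with maps $B_{k+1}=B_k\circ\beta_k$ and points $w^k\to x$. Write $B_m=B_k\circ\Theta_{k,m}$, where $\Theta_{k,m}=\beta_k\circ\dots\circ\beta_{m-1}$. By \eqref{near},
\[ \im\Theta_{k,m}(z)\geq\im z,\qquad|\Theta_{k,m}(z)-z|\leq8n\tau^kT_0/\im z. \]
So along a subsequence of $m$, the maps $\Theta_{k,m}$ converge for every $k$ to a non-constant map $\Theta_k:\HH\to\HH$, and $B_m$ converges to $G=B_k\circ\Theta_k$. Moreover $G(x_j)=\lim B_m(w_j^m)=B_0(w_j^0)\in\Lambda_\lambda$.

Let $K\subset\HH$ be compact, and let $D\supset K$ be an open round disc with $\overline D\subset\HH$. The radii of the gates tend to $0$, so we may fix $k$ such that $B_m(\CV(\beta_m))$ misses $D$ for all $m\geq k$. By \eqref{chain}, no $\Theta_{k,m}$ has a critical value in $B_k^{-1}(D)$.

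Let $G(z)\in K$, and let $D'$ be the component of $B_k^{-1}(D)$ containing $\Theta_k(z)$. It is simply connected by the maximum principle. So for large $m$ in our subsequence there is a branch $D'\to\HH$ of $\Theta_{k,m}^{-1}$ sending $\Theta_{k,m}(z)$ to $z$. By Montel's theorem these branches have a limit $\phi:D'\to\HH$, with $\phi(\Theta_k(z))=z$ and $\Theta_k\circ\phi=\mathrm{id}$. Hence $\Theta_k'(z)\neq0$, and if $z$ is critical for $G$ then $G(z)\in\CV(B_k)\subset\Lambda_\lambda$.

By the identity theorem, $\phi\circ\Theta_k=\mathrm{id}$ on the component of $\Theta_k^{-1}(D')$ containing $z$. So the component of $G^{-1}(K)$ containing $z$ lies in the compact set $\phi(D'\cap B_k^{-1}(K))$, and $G$ is weakly proper.
\end{proof}

\noindent As before, we conclude by composing three maps.

\begin{proof}[Proof of Theorem \ref{thmB}]
By a theorem of Ahlfors \cite{Ah}, there is a proper holomorphic map $H:U\to\HH$ with finitely many critical points. Choose distinct points $x_1,\dots,x_n\in\HH$, $n\geq1$, which include all its critical values. Take $\lambda$ and $G$ from Proposition \ref{disc}.

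The maps $z\mapsto\lambda^{2m}z$ and $z\mapsto-\lambda^{2m}/z$, $m\in\mathbb Z$, form a Fuchsian group. Its quotient is an annulus of finite modulus divided by an involution which has two fixed points and exchanges the ends. The quotient is therefore conformally a disc. The projection $F:\HH\to\D$ is a branched covering whose critical set is $\Lambda_\lambda$, and $F(\Lambda_\lambda)$ consists of the two points $F(i)$ and $F(i\lambda)$. By \eqref{chain}, the map $f=F\circ G\circ H$ has $\CV(f)=F(\Lambda_\lambda)$. By Lemma \ref{compose}, it is a branched covering.
\end{proof}

\end{document}
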